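\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Special birational transformations and their syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alzati and Sierra classified the birational maps from $\p^r$ to a prime Fano manifold whose base scheme is smooth, irreducible, and either of dimension $1$ or $2$, or of codimension $2$. We give a short proof of this classification. It needs no higher multisecant formulae, no classification of Del Pezzo or Mukai manifolds, and no lists of surfaces in $\p^4$ or threefolds in $\p^5$.
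\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a complex projective manifold whose Picard group is generated by the hyperplane class. A birational map $\Phi:\p^r\da Z$ is \emph{special} if its base scheme $X$ is smooth and irreducible, of dimension $n\geq1$. Building on the work of Crauder and Katz \cite{CK} and of Ein and Shepherd-Barron \cite{ESB} for $Z=\p^r$, Alzati and Sierra \cite{AS} obtained the two theorems that we reprove here.

\begin{theorem}\label{thm:A}
Special birational transformations fall into exactly $8$ types if $n=1$, and into exactly $13$ types if $n=2$.
\end{theorem}

\begin{theorem}\label{thm:B}
Those with $r=n+2$ fall into exactly $18$ types. Seven of them occur on $\p^5$, one of these having as target a Fano fivefold of degree $21$ and coindex $4$.
\end{theorem}

The types are listed in Theorems \ref{thm:quadrics} and \ref{thm:codim2}, and the base loci of codimension $2$ are described in Proposition \ref{prop:loci}.

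The proof in \cite{AS} solves the Diophantine equations given by Le Barz's multisecant formulae, helped by the classification of Del Pezzo and Mukai manifolds. It then identifies the solutions one at a time, mostly through the classification of varieties of low degree. We argue in three steps. First, the smoothness of $Z$ shows that the graph of $\Phi$ has linear equations along a general contracted fibre. In codimension $2$ this forces $\Phi$ to map a general line onto a rational normal curve (Proposition \ref{prop:line}). Second, with this fact at hand, the Beilinson monad of $\I_X$ reduces to a presentation by a homogeneous bundle, for which there are very few choices. Only maps given by quintics on $\p^5$ require a longer count (Lemma \ref{lem:5}), and it is done by hand. Third, $X$, $Z$ and the existence of $\Phi$ are read off from the bundle.

Several ingredients come from earlier work. Proposition \ref{prop:num} goes back to \cite{ESB} and \cite{AS}, and Lemma \ref{lem:van} to \cite{BEL} and Staglian\`o \cite{St2}. The numerical part of Section \ref{sec:quadrics} follows \cite{St1}. The constructions of Section \ref{sec:ex} are those of \cite{ESB} and \cite{AS}, put in a uniform shape. We include proofs of all of these. Monads are a standard tool in codimension $2$ (see \cite{DES}, and \cite{Ch} for resolutions by bundles of differentials), and \cite{AS} applies them to two threefolds with known invariants. As far as we know, Proposition \ref{prop:line} and its use to determine the monad in advance are new. For related results with singular targets, see \cite{St1,St2,We}.

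\section{Preliminaries and first results}

Let $\Phi$ be given by forms of degree $a\geq2$, and embed $Z\subset\p^N$ by the complete system $|\O_Z(1)|$. Write $c=r-n$, $d=\deg X$ and $z=\deg Z$, and let $g$ be the sectional genus of $X$. The graph $W\subset\p^r\times Z$ of $\Phi$ is the blow-up of $X$. Let $\sigma:W\to\p^r$ and $\tau:W\to Z$ be the projections, $E$ the exceptional divisor of $\sigma$, and
$$H=\sigma^*\O(1),\qquad L=\tau^*\O(1)=aH-E,\qquad \mu_j=L^jH^{r-j}.$$
Thus $\mu_0=1$, $\mu_1=a$ and $\mu_r=z$. As $Z$ is smooth and $\rho(W)=\rho(Z)+1$, the exceptional locus of $\tau$ is a prime divisor $F$. Put $Y=\tau(F)$, $m=\dim Y$ and $k=r-m-1\geq1$.

\begin{proposition}[Numerology]\label{prop:num}
With this notation:
\begin{enumerate}
\item[(i)] $F\sim bL-H$ for some $b\geq1$; the pair $(a,b)$ is called the type of $\Phi$;
\item[(ii)] over $Z\setminus\sing Y$, the map $\tau$ is the blow-up of $Y$, and $\sigma$ embeds its non-trivial fibres as $k$-planes;
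\item[(iii)] $k=r+1-(c-1)a$, $-K_W=kH+(c-1)L$, and $Z$ has index $kb+c-1$;
\item[(iv)] $f_j:=FL^jH^{r-1-j}=b\mu_{j+1}-\mu_j$ vanishes for $j>m$, and $f_m=\deg Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\{L,H\}$ and $\{L,F\}$ are bases of $\pic W$, so $F\sim bL\pm H$. Some contracted curve is negative on $F$, and all are positive on $H$. So the sign is minus, and $b\geq1$ because $F$ is effective.

Over $Z\setminus\sing Y$, let $W'$ be the blow-up of $Y$ and $F'$ its exceptional divisor, which has discrepancy $k$ over $Z$. Let $k_1\geq1$ be the discrepancy of $F$ over $Z$, and $\epsilon\geq0$ that of $F'$ over $W$. The centre of $F'$ on $W$ lies in $F$, so $k\geq k_1+\epsilon$. Symmetrically $k_1\geq k$. Hence $\epsilon=0$, that is, $F$ and $F'$ define the same valuation. Since $-F$ and $-F'$ are relatively ample, $W=W'$ over this open set. This gives (ii), because $H=-F$ on the fibres. Comparing the expressions for $K_W$ given by $\sigma$ and $\tau$ yields (iii), and (iv) follows from (i) and (ii).
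\end{proof}

Set $\delta=1$ if $b=1$, and $\delta=0$ otherwise.

\begin{lemma}\label{lem:van}
We have $H^q(\I_X(t))=0$ for $q>0$ and $t\geq a-k$. Moreover,
$$h^0(\I_X(a-2))=0,\qquad h^0(\I_X(a-1))=\delta,\qquad h^0(\I_X(a))=N+1\geq r+1+\delta(m+1).$$
\end{lemma}

\begin{proof}
The cohomology of $\I_X(a-j)$ is that of $L-jH=K_W+(k-j)H+cL$, so Kawamata--Viehweg vanishing applies for $j\leq k$. For $j\geq0$ the divisor $L-jH=(1-jb)L+jF$ has the same sections as $\O_Z(1-jb)$. If $b=1$, the restriction $H^0(L)\to H^0(L|_F)$ has kernel $H^0(H)$ and rank at least $m+1$.
\end{proof}

For later reference we state the following general theorems.
\begin{enumerate}
\item[(T1)] (Barth--Larsen, see \cite[\S3.2]{La}.) If $V\subset\p^N$ is a connected manifold, then $H^i(\p^N,\z)\cong H^i(V,\z)$ for $i\leq2\dim V-N$.
\item[(T2)] (Severi, Zak, see \cite{Za}.) Smooth threefolds in $\p^5$, and smooth surfaces in $\p^4$ other than the Veronese surface, are linearly normal.
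\item[(T3)] (Adjunction \cite{SV}.) Let $S$ be a smooth embedded surface with $p_g=q=0$ and sectional genus $g\geq2$. Then $K+H$ is globally generated, with $g$ sections. If $(K+H)^2>0$, then $K+H=\pi^*A$, where $\pi:S\to S_1$ blows up distinct points of a smooth surface and $A$ is ample.
\item[(T4)] (Ballico--Chiantini \cite{BC}.) A manifold of codimension $2$ in $\p^r$, $r\geq6$, with canonical bundle $\O(e)$, $e\leq0$, is a complete intersection.
\end{enumerate}
We need (T4) only for codimension $2$ with $r\geq6$, where \cite{AS} likewise quotes a complete intersection criterion.

\section{Case $n\leq2$, $r\geq n+3$}\label{sec:quadrics}

The condition $k\geq1$ reads $(c-1)(a-1)\leq n+1$. So in this section $a=2$, and $(n,r,m)$ is $(1,4,2)$, $(2,5,2)$ or $(2,6,4)$. By \cite[Proposition 4.4]{Fu}, we have $\mu_j=2^j-\int_{X_j}(1+2H)^j(1+H)^{-j-1}c(T_{X_j})$, where $X_j$ is the section of $X$ by a general $\p^j$. With $\chi=\chi(\O_X)$, this gives
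\begin{align}
&\mu_2=4,&&\mu_3=8-d,&&\mu_4=14-3d+2g&&(c=3),\label{eq:c3}\\
&\mu_4=16-d,&&\mu_5=30-4d+2g,&&\mu_6=54-9d+10g+K_X^2-12\chi&&(c=4).\label{eq:c4}
\end{align}
Recall also that the number $\Delta$ of double points of a general projection of a smooth surface to $\p^4$ satisfies
\begin{equation}\label{eq:dp}
2\Delta=d^2-5d-10(g-1)-2K_X^2+12\chi.
\end{equation}

\begin{theorem}\label{thm:quadrics}
If $n\leq2$ and $r\geq n+3$, then $a=2$ and $\Phi$ is as in the following table. All eight cases occur.
\[
\begin{array}{c|c|l|l}
r&b&X&Z\\\hline
4&3&\text{elliptic normal quintic curve}&\p^4\\
4&2&\text{rational normal quartic curve}&\text{quadric}\\
4&1&\text{twisted cubic in }\p^3&\g(1,4)\cap\p^7\\
5&2&\text{Veronese surface}&\p^5\\
5&1&\text{cubic scroll in }\p^4&\g(1,4)\cap\p^8\\
6&4&\text{septic elliptic scroll of invariant }{-1}&\p^6\\
6&4&\p^2\text{ blown up at $8$ points, embedded by quartics}&\p^6\\
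6&2&\text{quintic rational normal scroll}&\g(1,4)
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Let $c=3$.} By Lemma \ref{lem:van}, the curve $X_4\subset\p^4$ has $\chi(\I_{X_4}(1))=\delta$. So $g=d-4+\delta$ and $\mu_4=6-d+2\delta$. If $b=1$, then $4-d=f_2>0$ and $g\geq0$ force $d=3$. Then $z=5$, and $X$ has minimal degree in a hyperplane. If $b\geq2$, then $f_3=0$ reads $(b-1)\mu_4=2$, so $(b,\mu_4,d,g)$ is $(3,1,5,1)$ or $(2,2,4,0)$. This settles $r=4$. For $r=5$ we also have $\mu_4=bz$, so $b=2$, $z=1$ and $d=4$. The secant lines of $X$ are contracted, so they do not fill $\p^5$. Hence this surface of minimal degree is the Veronese surface.

\emph{Let $c=4$.} Lemma \ref{lem:van} shows that $X$ spans a $\p^{6-\delta}$, in which it lies on at least $7-2\delta$ independent quadrics. It also gives $\chi(\O_X(1))=7-\delta$, that is,
\begin{equation}\label{eq:chi}
\chi=6-\delta-d+g.
\end{equation}
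These quadrics stay independent on a general $\p^{4-\delta}$. There $X$ cuts $d$ points in linearly general position, which impose at least $\min(d,9-2\delta)$ conditions. Therefore $5-\delta\leq d\leq8-3\delta$, and Castelnuovo's bound gives $0\leq g\leq d-5+\delta$.

Suppose $b=1$. Then either $d=4$, or $d=5$ and $g=\chi$. In the latter case $g=\chi=1$, since $g=0$ implies $\chi=1$. So $X\subset\p^5$ has minimal degree or is a quintic Del Pezzo surface, and it contains a plane conic, possibly reducible. The plane of this conic is contracted to a point. Along its strict transform $d\tau$ has corank at least $2$, so the divisor of $\det d\tau$ is singular. But this divisor is $F\sim H-E$, the blow-up of $\p^5$ along $X$, which is smooth.

Hence $b\geq2$. Every secant line not contained in $X$ is contracted. By Proposition \ref{prop:num}, these lines fill the hypersurface $\sigma(F)$ of degree $f_0=2b-1$, and exactly one passes through its general point. Thus $\Delta=2b-1$. Eliminating $K_X^2$, $\chi$ and $g$ from \eqref{eq:c4}--\eqref{eq:chi}, with $\mu_5=bz$ and $\mu_6=z$, we find
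$$(b+2)(z+4)=(d-7)(d-8)+30,\qquad 2g=bz+4d-30.$$
The solutions with $5\leq d\leq8$ and $0\leq g\leq d-5$ are
$$(d,g,b,z)=(5,0,2,5),\ (6,1,2,4),\ (7,2,3,2),\ (7,1,4,1),\ (8,3,4,1).$$
In the second and third, $N=\chi(\I_X(2))-1=19-2d+g\leq8$. So $z$ divides $\deg Y$ by (T1). This is false, as $\deg Y=b^2z-16+d$ equals $6$ and $9$ respectively.

The first solution is a surface of minimal degree. The fourth has $g=1$ and $\chi=0$, so it is an elliptic scroll, with odd invariant $e\geq-1$. Its minimal section has degree $(7-e)/2$. This is at least $4$, since $X$ is cut out by quadrics and contains no plane. So $e=-1$. The fifth has $\chi=K_X^2=1$ and $HK_X=-4$, whence $p_g=q=0$ and $(K_X+H)^2=1$. By (T3), $|K_X+H|$ presents $X$ as the blow-up of $\p^2$ at $8$ points, and $H=(K_X+H)-K_X$ is given by the quartics through them.

It remains to identify $Z$ when $z=5$. In these cases $H^0(\I_X(2))$ is spanned by the maximal minors of a $2\times5$ matrix of linear forms. For $r=6$ this is the matrix of the scroll. For $r=4,5$ it is $(x_0I_2\,|\,B)$, where the $2\times3$ matrix $B$ defines $X$ in the hyperplane $x_0=0$. So $Z$ lies in a linear section of $\g(1,4)$ of codimension $6-r\leq2$. This section has dimension $r$ and degree $5$, so it equals $Z$.

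The eight maps are well-known examples. The Cremona transformations are in \cite{CK}, and those with $b=1$ are in \cite{FH}. The second row is the restriction of the fourth to a general hyperplane. For the last row, \eqref{eq:c4} gives $\mu_6=5=\deg\g(1,4)$, so the map is birational.
\end{proof}

\section{Case $r=n+2$}

Now $m=a-2$ and $a\leq r$, and the usual formulae give
\begin{equation}\label{eq:dg}
\mu_2=a^2-d,\qquad\mu_3=a^3-(3a-4)d+2g-2.
\end{equation}
Put $\G=\I_X(a)$ and define the \emph{syzygy bundle} $M$ by
\begin{equation}\label{eq:M}
0\to M\to H^0(\G)\otimes\O_{\p^r}\to\G\to0.
\end{equation}
It is locally free of rank $N$, because $X$ is smooth of codimension $2$. The graph $W=\p(\G)$ has codimension $N$ in $\p^r\times\p^N$, and it is the zero scheme of a section of $M^*\boxtimes\O(1)$. Hence
\begin{equation}\label{eq:conormal}
N^*_{W/\p^r\times\p^N}=\sigma^*M(-L),\qquad\mu_j=c_j(M^*).
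\end{equation}
In particular, $\sum\mu_jT^j$ is the image of $[\G]$ under the homomorphism
$$\mu:K(\p^r)\to(\z[T]/T^{r+1})^\times,\qquad\mu(\O(-l))=(1+lT)^{-1}.$$

The following observation is the basis of our proof.

\begin{proposition}\label{prop:line}
Let $\ell\subset\p^r$ be a general line. Then:
\begin{enumerate}
\item[(i)] the restriction $H^0(\G)\to H^0(\O_\ell(a))$ is surjective;
\item[(ii)] $d\leq\binom{a+1}2$, and $H^{r-1}(\I_X(t))=0$ for $t>a-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ be a smooth point of $Y$ and $P=\tau^{-1}(y)$. Choose coordinates such that $\sigma(P)$ is given by $x_{k+1}=\dots=x_r=0$. Over a neighbourhood $U$ of $y$ we have $H\sim-F$, so the $x_i$ correspond to functions $g_i\in\I_Y(U)$, and $\Phi^{-1}=(g_0:\dots:g_r)$. The functions $g_0,\dots,g_k$ give a basis of $H^0(\O_P(1))=\I_Y/\mathfrak m_y\I_Y$. After shrinking $U$, they generate $\I_Y$, say $g_l=\sum_{i\leq k}c_{li}g_i$ for $l>k$. So $W$ is defined in $\p^r\times U$ by
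$$x_ig_j-x_jg_i\quad(i,j\leq k),\qquad x_l-\sum_{i\leq k}c_{li}x_i\quad(l>k).$$
These equations are linear in $x$, and the equations of $Z$ in $\p^N$ do not involve $x$. By \eqref{eq:conormal}, $M(1)$ is therefore globally generated on $\sigma(P)$. Thus $H^1(M|_\ell)=0$ for a line in $\sigma(P)$, and by semicontinuity for a general line. This proves (i).

It follows that $M^*(-2)$ has no sections on a general line, hence none on a general $\p^j\subset\p^r$. Serre duality gives $H^j(M|_{\p^j}(t))=0$ for $t\geq1-j$. For $j\geq2$ this implies $H^{j-1}(\G|_{\p^j}(t))=0$ in the same range. The cases $j=2$ and $j=r$ give (ii).
\end{proof}

\begin{lemma}\label{lem:a2}
If $r\geq6$, then $a=2$. If $a=2$, then $b=1$, $X$ is a quadric in a hyperplane, and $Z$ is a quadric.
\end{lemma}

\begin{proof}
Let $r\geq6$. Then $\omega_X=\O_X(e)$ by (T1), and $e\leq a-r\leq0$ by Proposition \ref{prop:line}(ii) and duality. By (T4), $X$ is a complete intersection $(a_1,a_2)$ with $a_1+a_2\leq a+1$. Lemma \ref{lem:van} gives $a_1+a_2\geq2a-1$, so $a=2$. If $a=2$, then $f_j=0$ for all $j\geq1$, so $2=b^{r-1}z$. Hence $b=1$ and $z=\mu_2=d=2$.
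\end{proof}

From now on $3\leq a\leq r\leq5$. Put $Q=T_{\p^r}(-1)$ and $\Omega_j=\Omega^j_{\p^r}(j+1)=\Lambda^{r-j}Q$. This bundle has rank $\binom rj$ and first Chern class $\binom{r-1}j$. Note that $\Omega_0=\O(1)$, $\Omega_{r-1}=Q$ and $\Omega_r=\O$.

We apply Beilinson's theorem, in its minimal form \cite[Theorem 6.1]{EFS}, to $\G(-1)$ and twist back. We obtain a complex whose only cohomology is $\G$, in degree $0$. For $a-1-r\leq t\leq a-1$, it has the summand
$$H^q(\I_X(t))\otimes\Omega_{a-1-t}\quad\text{in degree }q+t-a+1,$$
and it has no other summands. The differential maps each $\Omega_j$ into summands $\Omega_l$ with $l<j$. Let $\alpha_j$, $\beta_j$ and $\gamma_j$ be the multiplicities of $\Omega_j$ in degrees $-1$, $0$ and $1$.

\begin{lemma}\label{lem:shape}
The complex lies in degrees $-1,0,1$, with $\beta_0=\delta$ and $\beta_r=0$. Apart from $\alpha_r$, all $\alpha_j$ and $\gamma_j$ vanish, except possibly $\alpha_3$ when $a=r=4$, and $\alpha_2,\alpha_3,\alpha_4,\gamma_1,\gamma_2$ when $a=r=5$.
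\end{lemma}

\begin{proof}
The row $q=r$ is zero. By Lemma \ref{lem:van}, the row $q=0$ contributes only $\beta_0=\delta$. By Proposition \ref{prop:line}, the row $q=r-1$ contributes only $\beta_{r-1}$ and $\alpha_r$.

Let $1\leq q\leq r-2$. If $q+t\leq1$, then $H^q(\I_X(t))=0$ by connectedness and Kodaira vanishing. For $r=5$ this extends to $q+t=2$ by (T2), (T1) and Kodaira vanishing. For $a=r=4$ we also have $H^1(\I_X(1))=0$ by (T2), since the Veronese surface lies on more than one cubic. This proves the assertions about negative degrees.

Two general members of $|L|$ meet in a connected manifold. It contains no fibre of $E\to X$, because two general sections of the globally generated bundle $N^*_{X/\p^r}(a)$ have no common zero when $n\leq3$. As $L$ has degree $1$ on these fibres, $\sigma$ embeds this manifold. Its image $X'$ has degree $a^2-d$ and is linked to $X$ by a complete intersection $(a,a)$. Liaison duality \cite[\S5.3]{Mi} reads
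$$H^q(\I_X(t))^*\cong H^{r-1-q}(\I_{X'}(2a-r-1-t))\qquad(1\leq q\leq r-2),$$
and it changes the sign of $q+t-a+1$. The previous paragraph applies to $X'$ too, since $\deg X'\geq6$ for $a=r=4$ by Proposition \ref{prop:line}. In positive degrees we are left with $\gamma_1,\gamma_2$ for $a=r=5$, and with $\gamma_0=h^1(\I_X(a-1))$. The latter is zero by Lemma \ref{lem:van}.
\end{proof}

In the two exceptional cases we use the relation $\mu_{r-1}=b\mu_r$. Put
$$e_j=\beta_j-\alpha_j-\gamma_j=(-1)^j\chi(\G(-1-j)),\qquad\nu_j=\chi(\G|_{\p^j}(-1))=\sum_l\binom{r-j}le_l.$$
Thus $\nu_r=\delta$ and $\nu_2=\binom{a+1}2-d$.

\begin{proposition}[Fundamental formulae for $a=r$]\label{prop:ff}
If $a=r$, then
\begin{equation}\label{eq:K}
[\G]=(r+1)[\O]-r[\O(-1)]+\sum_{j=2}^r\nu_j[\O_{\p^{r-j}}].
\end{equation}
For $r=4$ we have $\mu_3=4+2\nu_2+2\nu_3$ and $\mu_4=\binom{\nu_2+2}2-\nu_3+6\delta$. For $r=5$ we have
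\begin{gather*}
\mu_2=10+\nu_2,\qquad\mu_3=10+3\nu_2+2\nu_3,\qquad\mu_4=5+\tfrac12\nu_2(\nu_2+7)+\nu_3+6\nu_4,\\
\mu_5+3\mu_4=2(\nu_2+4)(\nu_2+\nu_3+2)+24\delta.
\end{gather*}
\end{proposition}

\begin{proof}
After twisting by $\O(-1)$, both sides of \eqref{eq:K} have the same Euler characteristic on a general $\p^j$ for $0\leq j\leq r$. So they are equal, and $\mu(\G)=(1+T)^r\prod S_j^{\nu_j}$ with $S_j=\mu(\O_{\p^{r-j}})$. Modulo $T^6$, the Koszul resolutions give
\begin{gather*}
S_2=1+T^2-2T^3+4T^4-8T^5,\qquad S_3=1+2T^3-9T^4+30T^5,\\
S_4=1+6T^4-48T^5,\qquad S_5=1+24T^5.
\end{gather*}
The formulae follow by expanding the product.
\end{proof}

\begin{lemma}\label{lem:4}
If $a=r=4$, then $(\beta_1,\beta_2)$ is $(0,0)$ or $(1,0)$, or else $\delta=0$ and $(\beta_1,\beta_2)=(0,1)$.
\end{lemma}

\begin{proof}
Here $\nu_2=\delta+2\beta_1+\beta_2$ and $\nu_3=\delta+\beta_1$, so $0\leq2\nu_3\leq\nu_2+\delta$. If $\delta=1$, then $\mu_3=\mu_4$ reads $6\nu_3=\nu_2^2-\nu_2+6$, and $(\nu_2,\nu_3)$ is $(1,1)$ or $(3,2)$. If $\delta=0$, then $\mu_3\geq2\mu_4$ reads $4\nu_3\geq(\nu_2+2)(\nu_2-1)$, and $(\nu_2,\nu_3)$ is $(0,0)$, $(1,0)$ or $(2,1)$.
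\end{proof}

\begin{lemma}\label{lem:5}
If $a=r=5$, then $\alpha_2=\alpha_3=\gamma_1=\gamma_2=\beta_2=0$. Moreover, either $(\beta_1,\beta_3)=(1,0)$ or $(\beta_1,\beta_3)=(0,\delta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: linear inequalities.} The first differential of the monad is injective and lowers the index of $\Omega_j$. Comparing ranks, and using $\beta_0\leq1$, we get
\begin{equation}\label{eq:in1}
2\alpha_2\leq\beta_1,\qquad2\alpha_2+2\alpha_3\leq\beta_1+2\beta_2.
\end{equation}
The Koszul complex of a general line $\ell$ gives a spectral sequence
$$E_1^{-j,q}=\Lambda^j\C^4\otimes H^q(\G(-j))\Longrightarrow H^{q-j}(\O_\ell(5)).$$
By Proposition \ref{prop:line}(i), $E_\infty^{-j,j}=0$ for $j>0$. There are no terms of total degree $1$, by Lemmas \ref{lem:van} and \ref{lem:shape}. So $E_1^{-3,3}$ must be killed by $E_1^{-4,3}$, and $E_1^{-2,2}$ by $E_1^{-3,2}$ and what remains of $E_1^{-4,3}$. Hence
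\begin{equation}\label{eq:in2}
4\gamma_2\leq\beta_3,\qquad6\gamma_1+4\gamma_2\leq4\beta_2+\beta_3.
\end{equation}
Put
$$u=\nu_2-\delta=3e_1+3e_2+e_3,\qquad v=\nu_3-\delta=2e_1+e_2,\qquad w=\nu_4-\delta=e_1,$$
and $s=u+v-3w=2e_1+4e_2+e_3$. By \eqref{eq:in1} and \eqref{eq:in2},
\begin{align*}
s+2\gamma_1-3\alpha_3&=2(\beta_1+2\beta_2-2\alpha_2-2\alpha_3)+(\beta_3-4\gamma_2)\geq0,\\
s+\alpha_3-4\gamma_1&=2(\beta_1-2\alpha_2)+(4\beta_2+\beta_3-6\gamma_1-4\gamma_2)\geq0.
\end{align*}
Therefore $5\gamma_1\leq2s$ and $5\alpha_3\leq3s$, and so $2(u-v)=s+e_3\geq s-\alpha_3\geq2s/5$. Next, \eqref{eq:K} gives
$$\alpha_5=\chi(\G(-6))=24-4\delta-5(2u-2v+w),\qquad\chi(\G)=6+4\delta+u+v+w.$$
As $\alpha_5\geq0$, and $\chi(\G)\geq6+4\delta$ by Lemma \ref{lem:van}, we have obtained
\begin{equation}\label{eq:in3}
0\leq s\leq5(u-v),\qquad2(u-v)+w\leq4,\qquad u+v+w\geq0.
\end{equation}

\emph{Step 2: the maximal list.} If $\delta=1$ then $\mu_4=\mu_5$, and if $\delta=0$ then $\mu_4\geq2\mu_5$. By Proposition \ref{prop:ff}, these conditions read
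\begin{equation}\label{eq:in4}
12w=(u+3)v\quad(\delta=1),\qquad42w+3\geq\tbinom u2+(4u+9)v\quad(\delta=0).
\end{equation}
From \eqref{eq:in3} we get $u+v\geq0$ and $u-3v\leq4$. So $v<0$ only for $(u,v,w)=(1,-1,0)$. Otherwise $u\geq v\geq0$, and $w\geq0$ by \eqref{eq:in4}. If $w=0$, then $v=0$ by \eqref{eq:in4}, and $u\leq2$. If $w>0$, there are two possibilities. Either $u=v$, and then $s=0$ and $w\leq4$. Or $u=v+1$ and $w\leq2$, and then $3w\leq2v+1$ by \eqref{eq:in3} and $v\leq w+1$ by \eqref{eq:in4}. This leaves nine triples:
{\footnotesize
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccc|ccccc}
(u,v,w)&(0,0,0)&(1,0,0)&(2,0,0)&(3,2,1)&(1,-1,0)&(2,1,1)&(4,3,2)&(3,3,2)&(6,6,4)\\\hline
12w-(u+3)v&0&0&0&0&4&7&3&6&-6\\
(\mu_4,\mu_5)\text{ if }\delta=0&(5,1)&(9,3)&(14,6)&(28,14)&(8,-4)&(21,-3)&(42,18)&(35,7)&(74,58)
\end{array}
\]}%
The last five are impossible for $\delta=1$ by \eqref{eq:in4}, and for $\delta=0$ because $(\mu_4,\mu_5)=(bz,z)$. Here $(35,7)$ would give index $6$, which forces $Z=\p^5$ and $z=1$ by \cite{KO}. For $\delta=0$, divisibility also excludes $(2,0,0)$.

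In the first four cases $(e_1,e_2,e_3)$ is $(0,0,u)$ or $(1,0,0)$, and $s\leq2$. Step 1 now gives in turn $\gamma_1=0$, $\alpha_3=0$ and $\alpha_2=\gamma_2=0$. So $\beta_j=e_j$ for $j\leq3$. It remains to show that $u=\delta$ for the triples $(u,0,0)$.

\emph{Step 3: a class pulled back from $Z$.} All $\gamma_j$ vanish, so $\G$ is $0$-regular. By \eqref{eq:M} so is $M(1)$, which is therefore globally generated. Let $\K=N^*_{W/\p^5\times Z}(H+L)$. Since $Z$ is smooth, \eqref{eq:conormal} gives an exact sequence of vector bundles
$$0\to\tau^*N^*_{Z/\p^N}(L)\to\sigma^*M\to\K(-H)\to0.$$
So $\K$ is globally generated of rank $5$, and $\det\K=(5-b)L$ by adjunction. Five sections forming a basis at one point of a fibre of $\tau$ form a basis near the whole fibre, because their determinant comes from $Z$. Hence $\K$ is the pull-back of a bundle on $Z$. As $\operatorname{ch}_2(\sigma^*M)=(d-\frac{25}2)H^2$ and $\nu_2=15-d$, the sequence shows that
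$$\eta=\nu_2H^2-(5-b)HL$$
is the pull-back of a rational cohomology class on $Z$. Since $\tau_*F=0$, we get
$$0=\eta^2F=\nu_2^2f_0-2\nu_2(5-b)f_1+(5-b)^2f_2.$$
Consider a triple $(u,0,0)$. If $\delta=1$, then $(f_0,f_1,f_2)=(4,\nu_2+5,2\nu_2+2)$, and the equation becomes $(\nu_2-2)(\nu_2+4)=0$. So $u=1$. If $\delta=0$ and $u=1$, then $b=3$ and $(f_0,f_1,f_2)=(14,28,28)$, which gives $\eta^2F=14$. So $u=0$.
\end{proof}

\begin{lemma}\label{lem:Q}
In all cases $\alpha_{r-1}=0$.
\end{lemma}

\begin{proof}
We may assume $a=r\geq4$. The monad is now a two-term locally free resolution of $\G$. So its differential is injective on the fibres outside $X$, and has a one-dimensional kernel on the fibres over $X$. By Lemmas \ref{lem:4} and \ref{lem:5}, its restriction to a summand $Q$ would be a map $\varphi:Q\to\B\oplus\O(1)^\delta$ with $\B\in\{0,\Lambda^2Q,\Omega_1\}$.

Every map $Q\to\Lambda^2Q$ is the wedge product with a vector, so it vanishes at some point. Hence, if $\B\neq\Omega_1$, the kernel of $\varphi$ has dimension at least $r-1$ somewhere, which is impossible. If $\B=\Omega_1$ and $\delta=0$, then $\det\varphi$ is a form of degree $r-2$, so it vanishes somewhere outside $X$. This is impossible too.

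If $\B=\Omega_1$ and $\delta=1$, the maximal minors of $\varphi$ give a surjection $\Omega_1\oplus\O(1)\to\I_D(r-1)$. Here the degeneracy locus $D$ is supported in $X$, and it is empty or of codimension $2$. In the second case $X$ is set-theoretically cut out by forms of degree $r-1$, against Lemma \ref{lem:van}. In the first, $0\to Q\to\Omega_1\oplus\O(1)\to\O(r-1)\to0$ is exact, and it splits because $H^1(Q(1-r))=0$. But there is no non-zero map from $\O(r-1)$ to the middle term.
\end{proof}

We can now state the classification in codimension $2$.

\begin{theorem}\label{thm:codim2}
Let $r=n+2$. Then either $(a,b)=(2,1)$ and both $X\subset\p^{r-1}$ and $Z\subset\p^{r+1}$ are quadrics, or there is an exact sequence
\begin{equation}\label{eq:E}
0\to\O_{\p^r}^{\oplus p}\to\E\to\I_X(a)\to0,\qquad p=\rk\E-1,
\end{equation}
as in the following table. All these cases occur.
\[
\begin{array}{c|l|c|c|l}
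&\E&r&(a,b)&Z\\\hline
\mathrm{(I)}&Q^{\oplus r}&3,4,5&(r,r)&\p^r\\
\mathrm{(II)}&\O(1)\oplus Q^{\oplus a-1},\ a=3,4&a\leq r\leq5&(a,1)&\text{complete intersection of $a-1$ quadrics}\\
\mathrm{(III)}&\Omega_1\oplus\O(1)&3,4,5&(r,1)&\text{linear section of }\g(1,r+1)\\
\mathrm{(IV)}&\Omega_1\oplus Q&3,4,5&(r,2)&\text{linear section of }\g(1,r)\\
\mathrm{(V)}&\Lambda^2Q&4&(3,2)&\p^4\\
\mathrm{(VI)}&\Lambda^2Q\oplus Q&4&(4,2)&\text{cubic hypersurface}\\
\mathrm{(VII)}&\Lambda^2Q\oplus\O(1)&5&(5,1)&\text{degree $21$ and index $2$ in }\p^{10}
\end{array}
\]
\end{theorem}

\begin{proof}
The case $a=2$ is Lemma \ref{lem:a2}. It is realized by inverting the projection of a smooth quadric from one of its points. For $a\geq3$, Lemmas \ref{lem:shape}--\ref{lem:Q} give \eqref{eq:E} with
$$\E=\bigoplus_{j<r}\Omega_j^{\oplus\beta_j},\qquad\beta_0\leq1,\qquad\sum_j\beta_j\binom{r-1}j=a.$$
For $a=r$, this equation and Lemmas \ref{lem:4} and \ref{lem:5} leave exactly the bundles of the table. For $a<r$, it leaves $Q^{\oplus a}$ and $\O(1)\oplus Q^{\oplus a-1}$, and also $\Omega_1$ and $\Lambda^2Q$ if $a=r-1$. Now $\mu(\G)=\mu(\E)$ is computed from
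$$\mu(Q)=1+T,\quad\mu(\O(1))=\frac1{1-T},\quad\mu(\Omega_1)=\frac{1-2T}{(1-T)^{r+1}},\quad\mu(\Lambda^2Q)=\frac{(1+T)^{r+1}}{1+2T}.$$
We find $\mu_r=0$ for $Q^{\oplus a}$ with $a<r$, for $\Omega_1$, and for $\Lambda^2Q$ on $\p^5$. So these bundles are excluded. In the other cases the same series give $z=\mu_r$ and $b=\mu_{r-1}/\mu_r$. The last column and the existence are proved in Proposition \ref{prop:ex}.
\end{proof}

\section{Constructing and describing the examples}\label{sec:ex}

Let $\p^r$ be the space of lines $\C x$ in a vector space $V$. At $x$, the duals of $\O(1)$, $\Omega_1$, $Q$ and $\Lambda^2Q$ have the respective fibres
$$\{v\in\C x\},\quad\{\theta\in x\wedge V\},\quad\{\xi\in V^*:\xi(x)=0\},\quad\{\omega\in\Lambda^2V^*:\omega(x,\cdot)=0\}.$$
For $\E$ as in Theorem \ref{thm:codim2}, let $\psi:\p(\E)\to\cZ\subset\p(H^0(\E))$ be the tautological map onto its image. It simply forgets $x$. The conditions above are linear in $x$, so the fibres of $\psi$ are linear spaces. As $\mu_r>0$, the map $\psi$ is birational and $\deg\cZ=\mu_r$.

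The same conditions give the table below. It shows $\cZ$, a locus containing $\sing\cZ$, and a locus over which $\psi$ has positive-dimensional fibres. Codimensions in $\cZ$ are in brackets.
{\small
\[
\begin{array}{c|l|l|l}
&\cZ&\text{singular at most along}&\text{non-trivial fibres over}\\\hline
\mathrm{(I)}&\text{all }(\xi_1,\dots,\xi_r)&\emptyset&\xi_i\text{ dependent }[2]\\
\mathrm{(II)}&\xi_1(v)=\dots=\xi_{a-1}(v)=0&v=0,\ \xi_i\text{ dependent }[2r-2a+5]&v=0\ [r-a+2]\\
\mathrm{(III)}&\g(1,r+1)&\emptyset&v=0\ [2]\\
\mathrm{(IV)}&\text{cone over }\g(1,r)&\text{the vertex }\theta=0\ [2r-1]&\xi\text{ zero on the line }\theta\ [2]\\
\mathrm{(V)}&\text{all }\omega&\emptyset&\rk\omega=2\ [3]\\
\mathrm{(VI)}&\text{Pfaffian cubic in }\p^{14}&\text{forms of rank }2\ [5]&\text{kernel contained in }V\ [2]\\
\mathrm{(VII)}&\omega(v,\cdot)=0,\ \operatorname{Pf}\omega=0&v=0,\ \rk\omega=2\ [7]&v=0\ [2]
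\end{array}
\]}%
In (III) we view $(\theta,v)$ as a bivector of $V\oplus\C$, and in (VI) we view $(\omega,\xi)$ as a $2$-form on $V\oplus\C$. In (VII), $\cZ\subset\p^{20}$ has dimension $15$, and its affine cone is a vector bundle both over $\{v\neq0\}$ and over $\{\rk\omega=4\}$.

\begin{proposition}\label{prop:ex}
In cases \textup{(I)--(VII)}, $Z$ is as stated in Theorem \ref{thm:codim2}. Conversely, a general map $\O^{\oplus p}\to\E$ defines a special birational transformation.
\end{proposition}

\begin{proof}
The $p$ sections in \eqref{eq:E} define a linear space $\Lambda=\p^N$ of codimension $p$, with $W=\psi^{-1}(\Lambda)$. So $Z=\cZ\cap\Lambda$ as sets. This intersection is proper, and it is generically reduced because $z=\deg\cZ$. In (I)--(VI) it is reduced, as $\cZ$ is Cohen--Macaulay. In (IV), $\Lambda$ misses the vertex, for otherwise $\tau$ would contract a divisor to a point, whereas $m>0$. So projection from the vertex identifies $Z$ with a linear section of $\g(1,r)$. In (VII) we have $N=10$ and $z=21$, and the index is $2$ by Proposition \ref{prop:num}.

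Conversely, $\E$ is globally generated and $r\leq5$. By Kleiman's theorem \cite{Kl}, $p$ general sections then degenerate along a smooth $X$ of codimension $2$ and give \eqref{eq:E}. This $X$ is non-empty by \eqref{eq:dg}, and connected because $H^1(\I_X)=H^1(\E(-a))=0$. A general $\Lambda$ misses $\sing\cZ$, which has codimension greater than $r$. So $Z=\cZ\cap\Lambda$ is smooth of dimension $r$. The map $\tau:W\to Z$ has linear fibres, so it is birational. It is not an isomorphism, as the codimensions in the last column are at most $r$. Hence $\pic Z$ is a subgroup of rank $1$ of $\pic W$, and it is generated by the primitive class $L$.
\end{proof}

Finally, we translate \eqref{eq:E} into the descriptions of $X$ given in \cite{AS}.

\begin{proposition}\label{prop:loci}
In cases \textup{(I)}, \textup{(II)} and \textup{(IV)} there are, respectively, resolutions
\begin{gather*}
0\to\O(-r-1)^{\oplus r}\to\O(-r)^{\oplus r+1}\to\I_X\to0,\\
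0\to\O(-a-1)^{\oplus a-1}\to\O(1-a)\oplus\O(-a)^{\oplus a-1}\to\I_X\to0,\\
0\to\O(-r)^{\oplus r-2}\oplus\O(-r-1)\to\Omega^1_{\p^r}(2-r)\to\I_X\to0.
\end{gather*}
For $r=3$, the curves \textup{(I)--(IV)} have $(d,g)=(6,3),(5,2),(4,0),(5,1)$. For $r=4$, the surface $X$ is:
\begin{enumerate}
\item[(I)] linked to a Bordiga surface by a complete intersection $(4,4)$;
\item[(II)] a quintic Castelnuovo surface if $a=3$, and linked to a cubic scroll by a complete intersection $(3,4)$ if $a=4$;
\item[(III)] the blow-up of $\p^2$ at $11$ points, embedded by sextics with $6$ double and $5$ simple base points;
\item[(IV)] a K3 surface blown up at one point, of degree $8$, whose exceptional curve is a conic;
\item[(V)] a quintic elliptic scroll;
\item[(VI)] a K3 surface blown up at five points, of degree $9$, whose exceptional curves are lines.
\end{enumerate}
\end{proposition}

\begin{proof}
Resolve each $Q$ in \eqref{eq:E} by the Euler sequence and cancel trivial summands. This gives the stated resolutions, because $\C^p\to H^0(Q^{\oplus\beta_{r-1}})$ has maximal rank. Indeed, it is clearly injective in (I). It is injective in (II), since a section of $\O(1)$ vanishes on a divisor. It is surjective in (IV), since $\Lambda$ misses the vertex.

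The numbers $d$ and $g$ follow from \eqref{eq:dg}. Let $r=4$. If $a=4$, then $q(X)=\alpha_3=0$ and $p_g(X)=\beta_3$, and $K_X^2$ follows from \eqref{eq:dp} with $\Delta=0$.

In (I), the mapping cone shows that the smooth surface $X'$ of Lemma \ref{lem:shape} has the resolution $0\to\O(-4)^{\oplus3}\to\O(-3)^{\oplus4}\to\I_{X'}\to0$ of a Bordiga surface. In (II) with $a=3$ we have the resolution of a Castelnuovo surface. In (V), $d=5$ and $g=q(X)=1$, so $X$ is an elliptic scroll.

In (II) with $a=4$, we have $d=g=9$ and $(f_0,f_1,f_2)=(3,3,1)$. So $Y$ is a plane, and a general member of $|L|$ cuts $F$ in a $\p^1$-bundle $R$ over a line of $Y$. The cubic surface $\sigma(R)$ is linked to $X$ by $\sigma(F)$ and a quartic. By liaison it has sectional genus $0$, so it is a cubic scroll or a cone over a twisted cubic. If it were a cone, $R$ would contain a fibre of $E\to X$ mapping onto the line. Moving the line in $Y$ would then give $E\subset F$, which is absurd.

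In (III), $(d,g,p_g,HK_X,K_X^2)=(7,4,0,-1,-2)$. By (T3), $K_X+H=\pi^*A$ with $A^2=3=-AK_{S_1}$. Riemann--Roch shows that $K_{S_1}+A$ is effective, and it has degree $0$ on $A$. So $S_1$ is a cubic surface and $\pi$ blows up $5$ points. Then $H=2\pi^*A-\sum_{i=1}^5E_i$, as claimed.

In (IV) and (VI), $p_g=1$ and $(HK_X,K_X^2)$ is $(2,-1)$ and $(5,-5)$ respectively. Let $\pi:X\to X_0$ be the minimal model, and write $K_X=\pi^*K_{X_0}+\sum_{i=1}^lE_i$. As $l=K_{X_0}^2-K_X^2\geq-K_X^2$, the effective divisor $\pi^*K_{X_0}$ has degree at most $1$. It is not a line, since its arithmetic genus is $K_{X_0}^2+1>0$. So it is zero, $X_0$ is a K3 surface, and the $l=-K_X^2$ exceptional curves have total degree $HK_X$.
\end{proof}

\begin{remark}
The arXiv version of \cite{AS} calls the exceptional curve in (IV) a line. It is the canonical divisor, so it has degree $2g-2-d=2$, in agreement with the description recalled in \cite[Theorem 2.5]{We}. This does not affect the list of types.
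\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The table of Theorem \ref{thm:codim2} has $4$, $7$ and $6$ entries for $r=3$, $4$ and $5$. With the quadrics, counted once, this makes $18$ types in codimension $2$, of which $7$ occur on $\p^5$. Adding Theorem \ref{thm:quadrics}, we get $4+1+3=8$ types for $n=1$ and $7+1+5=13$ types for $n=2$.
\end{proof}

\end{document}
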